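\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{conj}{Conjecture}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\bsq}{~~~\vrule height .9ex width .8ex depth -.1ex}

\begin{document}

\begin{center}
{\large\bf Approximate Squaring: A Smaller Exceptional Set}\\[2ex]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf Abstract}\end{center}
Lagarias and Sloane conjectured that the orbit of every rational $l/d>1$ under
$f(x)=x\lceil x\rceil$ contains an integer. They showed that there are
$O(x^{1-\alpha_d+\varepsilon})$ exceptional numerators $l\le x$, where for a prime power $d$
the exponent $1-\alpha_d$ is the Hausdorff dimension of a $p$-adic exceptional set.
We lower this exponent for every $d\ge3$, replacing $\alpha_d$ by an explicit
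$\gamma_d>\alpha_d$. The ratio $\gamma_d/\alpha_d$ tends to $5/4$ as $d\to\infty$ through
prime powers. The bound comes from an asymptotic formula for the number of starting values
with a prescribed sequence of denominators, valid in intervals much shorter than the
period of that condition. The conjecture itself remains open.

\medskip\noindent
AMS 2020 Classification: Primary 11B83; Secondary 11K38, 11L40, 37P20

\section{Introduction}\label{S1}

This paper concerns the orbits of rational numbers under the approximate squaring map
\[
f(x):=x\lceil x\rceil .
\]
The denominator of $f(x)$ divides that of $x$, and in practice it always ends up equal to $1$
when $x>1$. Thus $\frac43\mapsto\frac83\mapsto8$, while $\frac53$ needs $6$ steps and
$\frac{28}3$ needs $22$. The following was proposed in [Lagarias and Sloane 2004], and proved
there for denominator $2$.

\begin{conj}\label{C1}
The orbit under $f$ of any rational number greater than $1$ contains an integer.
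\end{conj}

Fix $d$, call a positive integer $l$ {\em exceptional} if the orbit of $l/d$ contains no
integer, and let $M_d(x)$ count the exceptional $l\le x$. The main theorem of
[Lagarias and Sloane 2004, \S3] gives, for every $\varepsilon>0$,
\begin{equation}\label{LS}
M_d(x)\le C(d,\varepsilon)\,x^{1-\alpha_d+\varepsilon},\qquad
\alpha_d=\min_{p^k\|d}\frac{\log(p/(p-1))}{k\log p}.
\end{equation}
Another proof that the exceptions have density zero, with a recursion for the densities of the
stopping times, appears in [Azevedo et al.\ 2014]. We know of no earlier improvement of the
exponent in \eqref{LS} for any $d\ge3$.

That exponent marks a natural barrier. If $d$ is prime, the numerators whose first $n$
iterates are nonintegral fill $(d-1)^n$ residue classes modulo $d^n$. These classes shrink to a
$d$-adic Cantor set of dimension $1-\alpha_d$. Counting classes gives \eqref{LS} when
$d^n\approx x$, and nothing more for larger $n$. To go further one must show that the classes
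do not crowd into a short interval.

In Section~\ref{S2} we state our main result, that $\alpha_d$ may be replaced by a larger
constant $\gamma_d$ for every $d\ge3$. For example,
\[
M_3(x)\ll x^{0.6039},\qquad M_4(x)\ll x^{0.4850},\qquad M_5(x)\ll x^{0.8444},
\]
where the exponents in \eqref{LS} are $0.6309\ldots$, $0.5$ and $0.8613\ldots$. For prime
powers we have $\gamma_d>1.03\,\alpha_d$ and $\gamma_d/\alpha_d\to5/4$. We deduce this from an
equidistribution theorem for the denominators along an orbit. For prime $d$ that theorem also
shows that the geometric law for the stopping time of $l\le x$ persists beyond $\log_dx$ steps,
by any constant factor less than $\gamma_d/\alpha_d$.

The next three sections prove the equidistribution theorem. In Section~\ref{S3} we run the
iteration backwards over the $p$-adic integers and show that different inverse branches have
different nonlinearity. In Section~\ref{S4} this yields cancellation in character sums over the
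derivatives of the branches. In Section~\ref{S5} we convert that cancellation into a bound for
the Fourier coefficients of the surviving residue classes. Section~\ref{S6} lists numerical
values.

The closest earlier work is [Yu 2026], which passes a similar barrier in Narkiewicz's bound for
the powers of $2$ with no ternary digit $2$. Following [Banaji and Yu 2026], Yu linearizes a
$3$-adic logarithm on a block of digits, obtains Fourier decay from Parseval's identity, and
then counts in a short interval. Section~\ref{S5} has the same plan; $L^2$ arguments of this kind
go back to [Kaufman 1980]. Yu's set is the image of a linear Cantor set under a single map with
an explicit derivative. Here every step of the iteration is nonlinear, and the main work is to
control the derivatives of long compositions. For this we use a $p$-adic analogue of the
transfer operator estimates of [Dolgopyat 1998]. Over the reals such estimates have been used to
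prove Fourier decay in [Sahlsten and Stevens 2020], [Algom et al.\ 2023] and
[Baker et al.\ 2024]. Our digit-by-digit argument is also close in spirit to
[Dyatlov and Jin 2017]. No result from these papers is needed in the proofs.

We do not prove Conjecture~\ref{C1}, or even $M_d(x)\ll x^\varepsilon$, for any $d\ge3$.

\paragraph{Notation:}
$f^{(i)}$ is the $i$-th iterate of $f$, and denominators are taken in lowest terms. We write
$\phi$ for Euler's function, $\omega(b)$ for the number of distinct primes dividing $b$, and
$[b]_p$ for the largest power of $p$ dividing $b$. The numbers $[b]_p>1$ are the
{\em components} of $b$. We put $e(z)=\exp(2\pi\sqrt{-1}\,z)$. The symbol $\EE$ denotes the
uniform average over a finite set, or the normalized Haar average over a compact open set.
Implied constants depend only on $d$.

\section{Denominator $d$}\label{S2}

We begin with the exponents. For $b\ge2$ let
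\[
\beta(b):=\log_b\frac{b}{\phi(b)}.
\]
This is the mean of the numbers $\beta([b]_p)$, $p\mid b$, with weights $\log_b[b]_p$, and
$\alpha_b$ is the least of those numbers. For $b\ge3$ let $\rho(b):=1$ if $b$ is a power of $2$
or of $3$, and $\rho(b):=2^{\omega(b)}$ otherwise. Set
\[
\tau(b):=\frac{\rho(b)\,b}{\phi(b)^2}\quad(b\ne4),\qquad
\tau(4):=\frac{2+\sqrt2}{4},\qquad \kappa(b):=-\log_b\tau(b).
\]
Writing $\beta=\beta(b)$, $\kappa=\kappa(b)$ and, when $\kappa>0$,
$\Lambda_0=\bigl(4+(1+\beta)/\kappa\bigr)/(1-\beta)$, define
\[
\Lambda(b):=\begin{cases}
\Lambda_0&\text{if $b$ is a prime power},\\
\max\{\Lambda_0,\,3/(\kappa-\beta)\}&\text{if $b$ is not a prime power and $\kappa>\beta$},\\
\infty&\text{otherwise},
\end{cases}
\qquad
\lambda(b):=\frac1{1-1/\Lambda(b)}.
\]
If $b\ge3$ is a prime power, put $\gamma_b:=\lambda(b)\beta(b)$. For other $b$, let $\gamma'$
be the least $\gamma_{b'}$ over the divisors $b'$ of $b$ with $3\le b'<b$, let $P$ be the
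largest prime factor of $b$, and put
\begin{equation}\label{gam}
\theta:=\frac{\lambda(b)-1}{\gamma'}\log_b\frac{P}{P-1},\qquad
\gamma_b:=\min\{\gamma',\ (1-\theta)\beta(b)+\theta\gamma'\}.
\end{equation}

\begin{theorem}\label{T1}
Let $d\ge3$.

(1) We have $\gamma_d>\alpha_d$, and among any $x\ge3$ consecutive positive integers the number
that are exceptional is
\[
\ll x^{1-\gamma_d}(\log x)^{3\log_2d}.
\]
In particular this bound holds for $M_d(x)$.

(2) If $d$ is a prime power then
\[
\frac{\gamma_d}{\alpha_d}=\lambda(d)
=1+\frac{(1-\alpha_d)\kappa(d)}{1+\alpha_d+(3+\alpha_d)\kappa(d)}.
\]
This ratio always exceeds $1.03$, and it tends to $5/4$ as $d\to\infty$.
\end{theorem}

As in [Lagarias and Sloane 2004], we sort orbits by their denominators. Here a {\em chain} is an
infinite sequence of integers $d_0,d_1,\ldots$, all at least $3$, with $d_i\mid d_{i-1}$, where
$d_{-1}:=d$. An integer $l$ {\em follows the chain for $n$ steps} if $f^{(i)}(l/d)$ has
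denominator $d_i$ for $0\le i<n$. By Lemma~\ref{L2} below, such integers form a periodic set of
density
\[
\delta_n:=\prod_{i=0}^{n-1}\frac{\phi(d_i)}{d_{i-1}}.
\]

\begin{theorem}\label{T2}
Let $(d_i)$ be a chain, let $h,N\ge0$ be integers, and suppose $d_h\mid b\mid d$. Put
\[
x_0:=d_0d_1\cdots d_{h-1}\,b^{N/\lambda(b)}.
\]
Among any $x\ge x_0$ consecutive integers, the number that follow the chain for $h+N$ steps is
\[
\delta_{h+N}\,x\left(1+O\Bigl((N+1)^{2\omega(b)}(x_0/x)^{1/3}\Bigr)\right).
\]
\end{theorem}

\paragraph{Note:} The basic case is $h=0$ and $b=d_0=d_1=\cdots=d$. The period is then $d^N$,
while $x_0=d^{N/\lambda(d)}$. The general case is needed because the denominator of an
exceptional orbit may drop at any time.

\medskip
Theorem~\ref{T2} is proved in Section~\ref{S5}. To deduce Theorem~\ref{T1} we first check the
properties of the exponents.

\begin{lemma}\label{L1}
For every $b\ge3$ we have $1\le\lambda(b)\le5/4$ and $\gamma_b>\alpha_b$, and
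$0\le\theta\le1/4$ in \eqref{gam}. For prime powers $b\ge3$ we have $\kappa(b)>0$ and
$\lambda(b)>1.03$, and $\lambda(b)\to5/4$ as $b\to\infty$.
\end{lemma}

\paragraph{Proof.}
Let $b\ne4$ be a power of $p$. Then $b\tau(b)$ equals $4$ if $p=2$, equals $9/4$ if $p=3$, and
lies in $[2,25/8]$ if $p\ge5$. Hence $\kappa(b)>1/4>\kappa(4)=0.11422\ldots$, and also
$\beta(b)<1/2=\beta(4)$. Since $\Lambda_0$ increases with $\beta$ and decreases with $\kappa$,
we get $\lambda(b)\ge\lambda(4)=1.03006\ldots$. As $b\to\infty$ we have $\beta\to0$ and
$\kappa\to1$, so $\Lambda_0\to5$. For every $b\ge3$ we have $\kappa\le1$, so $\Lambda(b)\ge5$
and $1\le\lambda(b)\le5/4$.

It remains to treat \eqref{gam}, by induction on $b$. As $\alpha_{b'}\ge\alpha_b$ for $b'\mid b$,
we have $\gamma'>\alpha_b\ge\log_b(P/(P-1))$, which gives $0\le\theta\le1/4$. Since
$\beta(b)\ge\alpha_b$, it suffices to show that $\theta>0$ or $\beta(b)>\alpha_b$.

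If $\theta=0$ then $\kappa\le\beta$, that is, $\phi(b)^3\le2^{\omega(b)}b^2$. Some component
$p^k$ of $b$ then has $p^k(1-1/p)^3\le2$, so it is one of $2,3,4,8,16$. The values of $\beta$ at
these numbers are $1,\,0.369\ldots,\,\frac12,\,\frac13,\,\frac14$, and $\beta\le\frac15$ at every
other prime power. As $b$ has at least two components, the numbers $\beta([b]_p)$ are not all
equal. Their weighted mean $\beta(b)$ therefore exceeds their minimum $\alpha_b$.\bsq

\paragraph{Proof of Theorem~\ref{T1}.}
Only the counting bound remains. Let $I$ be the given interval. If $l>d$ is exceptional, all
iterates of $l/d$ exceed $1$. None of them has denominator $2$, because Conjecture~\ref{C1} holds
for that denominator [Lagarias and Sloane 2004, \S2]. So the denominators form a chain.

Put $n_0=\lceil2\log x\rceil$. A chain decreases at most $\log_2d$ times, so there are
$O((\log x)^{\log_2d})$ possibilities for its first $n_0$ terms. Fix a chain, let $\mathcal A$
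be the number of $l\in I$ that follow it for $n_0$ steps, and put $L=(\log x)^{2\omega(d)}$. We
claim that if $d_h\mid b\mid d$ and $W:=\log\bigl(x/(d_0\cdots d_{h-1})\bigr)\ge0$, then
\begin{equation}\label{claim}
\mathcal A\ll L\,x\,\delta_h\exp(-\gamma_bW).
\end{equation}
The case $h=0$, $b=d$ gives the theorem.

Let $N=\lfloor\lambda(b)W/\log b\rfloor$. Then $h+N\le\frac54\log_3x\le n_0$ and $x_0\le x$, so
Theorem~\ref{T2} gives
\begin{equation}\label{use}
\mathcal A\ll L\,x\,\delta_{h+N}\le L\,x\,\delta_h\prod_{i=h}^{h+N-1}\frac{\phi(d_i)}{d_i}.
\end{equation}
If $b$ is a prime power, each factor in the product is $b^{-\beta(b)}$, and \eqref{claim}
follows.

For other $b$ we use induction on $b$. Let $h'$ be the least index $\ge h$ with $d_{h'}\ne b$,
and put $V=(h'-h)\log b$, with $V=\infty$ if there is no such index. If $V\le(1-\theta)W$, the
claim for $h'$ and $d_{h'}$ gives
\[
\mathcal A\ll L\,x\,\delta_h\exp\bigl(-\beta(b)V-\gamma'(W-V)\bigr).
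\]
The expression $\beta(b)V+\gamma'(W-V)$ is linear in $V$, and is at least $\gamma_bW$ at both
ends of $[0,(1-\theta)W]$. So \eqref{claim} holds.

If $V>(1-\theta)W$, the first $\lfloor(1-\theta)W/\log b\rfloor$ factors in \eqref{use} equal
$b^{-\beta(b)}$. There are at least $(\lambda(b)-1)W/\log b-1$ further factors, each at most
$1-1/P$. By the choice of $\theta$ the product is
$\ll\exp\bigl(-(1-\theta)\beta(b)W-\theta\gamma'W\bigr)$, and \eqref{claim} holds again.\bsq

\medskip
For fixed $n$, the limiting density in the next statement was found in
[Lagarias and Sloane 2004, \S3].

\begin{coro}
Let $p$ be an odd prime and $\varepsilon>0$. As $x\to\infty$, uniformly for
$0\le n\le(\lambda(p)-\varepsilon)\log_px$, the number of positive $l\le x$ for which the orbit
of $l/p$ first meets $\ZZ$ at step $n$ is asymptotic to $\frac xp\bigl(1-\frac1p\bigr)^n$.
\end{coro}

\paragraph{Proof.}
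Apply Theorem~\ref{T2} to the chain $p,p,\ldots$ with $h=0$ and $N=n,\,n+1$, and subtract.\bsq

\section{$p$-Adic iteration}\label{S3}

From now on a chain is fixed; no implied constant depends on it. Put
\[
r_i:=d_{i-1}/d_i,\qquad q_i:=\phi(d_i),\qquad
\Sigma_i:=\{c:1\le c<d_i,\ \gcd(c,d_i)=1\}.
\]
Note that $\prod_ir_i\le d$. We call the elements of $\Sigma_i$ {\em letters}, and regard each
letter as carrying its index $i$.

For an integer $l$, the fraction $l/d_{i-1}$ has denominator $d_i$ exactly when $l=r_ik$ with
$k\equiv-c\pmod{d_i}$ for some $c\in\Sigma_i$. In that case
\begin{equation}\label{fwd}
f\Bigl(\frac l{d_{i-1}}\Bigr)=\frac{T_c(k)}{d_i},\qquad T_c(k):=\frac{k(k+c)}{d_i}.
\end{equation}
Let $p\mid d_i$. For $k,k'\in-c+d_i\ZZ_p$ we have $T_c(k)-T_c(k')=(k+k'+c)(k-k')/d_i$, and
$k+k'+c$ is a unit. So $z\mapsto T_c(-c+d_iz)$ is an isometry of $\ZZ_p$, and hence a bijection.
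Let $k_c:\ZZ_p\to-c+d_i\ZZ_p$ be the inverse of $T_c$. The unit $E_c(y):=2k_c(y)+c$ satisfies
\begin{equation}\label{Ec}
E_c(y)^2=c^2+4d_iy,\qquad E_c(y)\equiv-c\pmod{2d_i\ZZ_p}.
\end{equation}

We work in the ring $\OO:=\prod_{p\mid d}\ZZ_p$, which contains $\ZZ$. For $c\in\Sigma_i$ define
$g_c:\OO\to\OO$ and $\Delta_c:\OO^2\to\OO^\times$ one coordinate at a time, by
\[
\begin{array}{lll}
g_c(y)=r_ik_c(y),\quad&\Delta_c(y,y')=(k_c(y)+k_c(y')+c)^{-1}\quad&\text{if }p\mid d_i,\\[.5ex]
g_c(y)=d_{i-1}y,&\Delta_c(y,y')=1&\text{if }p\nmid d_i.
\end{array}
\]
Then $g_c(\OO)=-r_ic+d_{i-1}\OO$ and $g_c(y)-g_c(y')=d_{i-1}(y-y')\Delta_c(y,y')$.

For $i\le n$ let $\Sigma_{i,n}$ be the set of words $w=c_i\cdots c_{n-1}$ with $c_s\in\Sigma_s$.
Put $g_w:=g_{c_i}\circ\cdots\circ g_{c_{n-1}}$ and $R_{i,n}:=\prod_{s=i}^{n-1}d_{s-1}$. Extend
$\Delta$ to words by $\Delta_\emptyset=1$ and
$\Delta_{uv}(y,y')=\Delta_u(g_vy,g_vy')\Delta_v(y,y')$. Then
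\begin{equation}\label{diff}
g_w(y)-g_w(y')=R_{i,n}\,(y-y')\,\Delta_w(y,y').
\end{equation}
For any $Q$ dividing a power of $d$, the unit $\Delta_w(y,y')$ is determined modulo $Q$ by $y$
and $y'$ modulo $Q$. Finally put
\[
D_w(y):=\Delta_w(y,y),\qquad \Omega_{i,n}:=\bigcup_{w\in\Sigma_{i,n}}g_w(\OO).
\]
Thus $D_w$ is the derivative of $g_w$, normalized to be a unit. The next lemma restates the
description of chains in [Lagarias and Sloane 2004, \S3] in these terms.

\begin{lemma}\label{L2}
The sets $g_w(\OO)$, $w\in\Sigma_{i,n}$, are $q_i\cdots q_{n-1}$ distinct residue classes modulo
$R_{i,n}$. An integer follows the chain for $n$ steps if and only if it lies in $\Omega_{0,n}$.
For $i\le s\le n$ and continuous $F$,
\begin{equation}\label{avg}
\EE_{y\in\Omega_{i,n}}F(y)=\EE_{u\in\Sigma_{i,s}}\,\EE_{y\in\Omega_{s,n}}F(g_uy).
\end{equation}
\end{lemma}

\paragraph{Proof.}
By \eqref{diff}, the map $y\mapsto(g_w(y)-g_w(0))/R_{i,n}$ is an isometry in each coordinate. So
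$g_w$ maps $\OO$ bijectively onto a class modulo $R_{i,n}$, and preserves normalized Haar
measure. The classes are distinct because the maps $g_c$, $c\in\Sigma_s$, are injective with
disjoint images. This proves the first and last assertions.

Now let $l=r_ik$ be an integer with $k\equiv-c\pmod{d_i}$. Membership of $\Omega_{i+1,n}$
involves only the coordinates $p\mid d_i$, and in those coordinates $l=g_c(T_c(k))$. Hence
$l\in g_c(\Omega_{i+1,n})$ if and only if $T_c(k)\in\Omega_{i+1,n}$. The second assertion
follows by repeated use of \eqref{fwd}.\bsq

\medskip
We next measure how the derivatives vary. In the rest of this section we work in a single
coordinate $\ZZ_p$ with $p\mid d_i$, so that $p$ also divides all earlier terms of the chain.
Put $\nu_\emptyset=0$ and, for $u\in\Sigma_{0,i}$ and $c\in\Sigma_i$,
\begin{equation}\label{nu}
\nu_{uc}(y):=E_c(y)^{-2}+r_id_{i-1}E_c(y)^{-1}\nu_u(g_cy).
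\end{equation}
This is a unit of $\ZZ_p$.

\begin{lemma}\label{L3}
For $p\mid d_i$, $w\in\Sigma_{0,i+1}$ and $y,z\in\ZZ_p$,
\[
D_w(y+z)\equiv D_w(y)\bigl(1-2d_i\nu_w(y)z\bigr)\pmod{z^2\ZZ_p}.
\]
\end{lemma}

\paragraph{Proof.}
We use induction on the length of $w$, starting from the empty word. Write $w=uc$ and
$E=E_c(y)$, and work modulo $z^2$. We have $k_c(y+z)-k_c(y)\equiv d_iz/E$. Since $D_c=1/E_c$,
this gives
\[
D_c(y+z)\equiv D_c(y)(1-2d_iE^{-2}z),\qquad g_c(y+z)\equiv g_c(y)+d_{i-1}z/E.
\]
By the induction hypothesis,
\[
D_u(g_c(y+z))\equiv D_u(g_cy)\bigl(1-2d_{i-1}^2E^{-1}\nu_u(g_cy)z\bigr).
\]
Now multiply, using $D_{uc}=(D_u\circ g_c)D_c$ and $d_{i-1}^2=d_ir_id_{i-1}$.\bsq

\medskip
Call an index $i$ {\em regular} if $i\ge3$ and $d_{i-3}=d_i$. All but $O(1)$ indices are regular.
At a regular index, the value of $\nu_{uc}$ nearly determines the last letter $c$, whatever the
word $u$ may be.

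\begin{lemma}\label{L4}
Let $i$ be regular, $p\mid d_i$, $u,u'\in\Sigma_{0,i}$, $c,c'\in\Sigma_i$ and $y\in\ZZ_p$. Put
$\partial:=\nu_{u'c'}(y)-\nu_{uc}(y)$.

(i) If $c'\not\equiv\pm c\pmod{[d_i]_p}$, then $\partial\notin2d_i\ZZ_p$.

(ii) If $d_i$ is a power of $2$ or of $3$ and $c'\ne c$, then $\partial\notin24d_i\ZZ_p$.

(iii) If $d_i=4$, then $\partial\equiv16\pmod{32}$ when $c'\ne c$, and
$\partial\equiv0\pmod{64}$ when $c'=c$.
\end{lemma}

\paragraph{Proof.}
Let $s\in\{i-2,i-1,i\}$, so that $s\ge1$, $r_s=1$ and $d_s=d_i$. Every unit is congruent to $1$
modulo $2\ZZ_p$. So by \eqref{Ec} and \eqref{nu}, a word $w\in\Sigma_{0,s+1}$ with last letter
$c_s$ satisfies, at every point,
\begin{equation}\label{first}
\nu_w\equiv c_s^{-2}+d_i\pmod{2d_i\ZZ_p}.
\end{equation}

(i) If $\partial\in2d_i\ZZ_p$, then $(c-c')(c+c')\in2d_i\ZZ_p$ by \eqref{first}. One of the two
factors is twice a unit, so the other lies in $d_i\ZZ_p$.

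(ii) By (i) we may assume $c'=d_i-c$. Then $E_c^2-E_{c'}^2=d_i(2c-d_i)$, so
\[
\frac{\partial}{d_i}=\frac{2c-d_i}{(E_cE_{c'})^2}
+\frac{\nu_{u'}(g_{c'}y)}{E_{c'}}-\frac{\nu_u(g_cy)}{E_c}.
\]
We reduce modulo $24\ZZ_p$, which is $8\ZZ_2$ or $3\ZZ_3$. This ideal contains $2d_i$, and modulo
it every unit is its own inverse. Thus $1/E_c\equiv-c$ and $1/E_{c'}\equiv-c'$ by \eqref{Ec},
while $\nu_u\equiv\nu_{u'}\equiv1+d_i$ by \eqref{first}. Hence
\begin{equation}\label{second}
\partial/d_i\equiv(2c-d_i)(d_i+2)\pmod{24\ZZ_p}.
\end{equation}
The right side is a unit if $p=3$, and four times a unit if $p=2$.

(iii) The first statement is \eqref{second}. If $c'=c$ then
$\partial=4E_c^{-1}(\nu_{u'}-\nu_u)(g_cy)$, so we need $\nu_{u'}\equiv\nu_u\pmod{16}$. If $u$ and
$u'$ have the same last letter, this follows from \eqref{nu} and from \eqref{first} with
$s=i-2$. Otherwise it follows from \eqref{second} at the index $i-1$, whose derivation needs only
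$r_{i-1}=1$ and \eqref{first} with $s=i-2$.\bsq

\section{Character sums}\label{S4}

Fix $h$ and $b$ with $d_h\mid b\mid d$, and write $q=\phi(b)$, $\rho=\rho(b)$, $\tau=\tau(b)$.
For $i\ge h$ we have $d_i\mid b$, and therefore
\begin{equation}\label{qi}
d_i/q_i\le b/q.
\end{equation}
Let $\chi=\prod_p\chi_p$ be a character of $\OO^\times$ whose conductor $Q$ divides a power of
$b$. Define
\[
S_i(y):=\EE_{u\in\Sigma_{0,i}}\chi(D_u(y)),\qquad
J(i,\ell):=\EE_{y\in\Omega_{i,i+\ell}}|S_i(y)|^2 .
\]
The function $S_i$ depends only on $y$ modulo $Q$, and $J(i,\ell)\le1$. The next theorem says,
roughly, that each letter saves a factor $\tau$.

\begin{theorem}\label{T3}
Let $j,m\ge1$ and $Q\mid b^m$. If $b$ is not a prime power, assume that $j\le m$. Then
\[
Q\,J(h+j,m)\ll1+\Pi_1b^m\tau^j,\qquad\text{where }\ \Pi_1:=\prod_{i=h}^{h+j-1}\frac b{d_i}.
\]
\end{theorem}

The proof rests on two inequalities. The first discards one condition on $y$, at a small cost.
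The second removes one letter from the sum, with a gain from orthogonality.

\begin{lemma}\label{L5}
For $i\ge h$ and $\ell\ge0$,
\begin{align}
J(i,\ell+1)&\le r_{i+\ell}\,\frac bq\,J(i,\ell),\label{dom}\\
J(i+1,\ell)&\le C_i\,\frac b{d_i}\,\frac\rho q\,B_\ell\,J(i,\ell+1).\label{step}
\end{align}
Here $C_i=1$ if $i$ is regular and $C_i=d$ otherwise, and $B_\ell$ is the product of those
components $[b]_p$ for which $[Q]_p<[b]_p^{\ell+12}$.
\end{lemma}

\paragraph{Proof.}
The set $\Omega_{i,i+\ell+1}$ is a subset of $\Omega_{i,i+\ell}$ of relative measure
$q_{i+\ell}/d_{i+\ell-1}$. With \eqref{qi} this gives \eqref{dom}.

For \eqref{step}, write $S_{i+1}=\EE_{c\in\Sigma_i}F_c$, where
\begin{equation}\label{Fc}
F_c(y):=\EE_{u\in\Sigma_{0,i}}\chi(D_{uc}(y))=\chi(D_c(y))\,S_i(g_cy).
\end{equation}
Take norms and inner products with respect to normalized Haar measure on
$\Omega:=\Omega_{i+1,i+1+\ell}$, which is a union of classes modulo $b^\ell$. By \eqref{avg},
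\begin{equation}\label{Fnorm}
\EE_c\|F_c\|^2=J(i,\ell+1).
\end{equation}
Hence $J(i+1,\ell)\le J(i,\ell+1)$ by Cauchy--Schwarz, which suffices if $i$ is not regular.

Let $i$ be regular. Call a prime $p\mid d_i$ {\em active} if $[Q]_p\ge[b]_p^{\ell+12}$. We claim
that $F_c$ and $F_{c'}$ are orthogonal whenever the hypothesis of Lemma~\ref{L4}(i) or (ii)
holds at some active prime $p$.

Put $t=[Q]_p/[48d_i^2]_p$. Since $[48d_i^2]_p\le[b]_p^6$, the number $t$ is a multiple of
$[b]_p^{\ell+6}$, and $t^2$ is a multiple of $[Q]_p$. Thus $\Omega$ is invariant under
translation of the $p$-th coordinate by $t\ZZ_p$. Moreover $\psi(z):=\chi_p(1+z)$ is an additive
character of $t\ZZ_p$ with kernel $[Q]_p\ZZ_p$. Fix $u,u'$ and $y$, and let
$\Phi=\chi(D_{u'c'})\overline{\chi(D_{uc})}$. By Lemma~\ref{L3},
\[
\Phi(y+z)=\Phi(y)\,\psi(-2d_i\partial z)\qquad(z\in t\ZZ_p),
\]
with $\partial$ as in Lemma~\ref{L4}. That lemma gives $\partial\notin24d_i\ZZ_p$, so
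$2d_i\partial t\notin[Q]_p\ZZ_p$, and the last factor is a nontrivial character of $t\ZZ_p$.
Hence $\Phi$ has mean zero on every coset of $t\ZZ_p$, and so on $\Omega$. Averaging over $u$
and $u'$ proves the claim.

Given $c$, it follows that $F_{c'}$ fails to be orthogonal to $F_c$ for at most $\rho B_\ell$
letters $c'$. Indeed, modulo $[d_i]_p$ there are at most two choices for $c'$ at an active prime
(one if $b$ is a power of $2$ or of $3$), and at most $[b]_p$ choices at any other prime
dividing $d_i$. Using $|\langle F_c,F_{c'}\rangle|\le\frac12(\|F_c\|^2+\|F_{c'}\|^2)$ for these
pairs, we obtain
\[
J(i+1,\ell)\le\frac{\rho B_\ell}{q_i}\,\EE_c\|F_c\|^2 .
\]
Now \eqref{step} follows from \eqref{qi} and \eqref{Fnorm}.\bsq

\paragraph{Proof of Theorem~\ref{T3}.}
Recall that $\prod_ir_i$ and $\prod_iC_i$ are $O(1)$. There are three cases.

\smallskip
(a) {\em $b$ is not a prime power.} Applying \eqref{dom} $j$ times gives
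$J(h+j,m)\ll(b/q)^jJ(h+j,m-j)$. Next apply \eqref{step} with $\ell=m-j,\ldots,m-1$ in turn,
ending with $J(h,m)\le1$. This gives
\[
J(h+j,m)\ll\Pi_1\tau^j\prod_{\ell=m-j}^{m-1}B_\ell .
\]
A component $[b]_p$ occurs in at most $m+12-\log[Q]_p/\log[b]_p$ of these $B_\ell$. So their
product is at most $b^{m+12}/Q$, as required.

\smallskip
(b) {\em $b$ is a prime power other than $4$.} Let $\ell=\lfloor\log_bQ\rfloor-12$. If $\ell<0$
then $Q\ll1$ and there is nothing to prove. Otherwise $B_\ell=1$, and \eqref{step} followed by
\eqref{dom} gives
\[
J(i+1,\ell)\le C_i\,r_{i+\ell}\,\frac b{d_i}\,\tau\,J(i,\ell).
\]
Thus $J(h+j,\ell)\ll\Pi_1\tau^j$. By \eqref{dom} again, $J(h+j,m)\ll b^{m-\ell}\Pi_1\tau^j$.
Since $Q\ll b^\ell$, the bound follows.

\smallskip
(c) {\em $b=4$.} Here the loss in \eqref{dom} exactly cancels the gain in \eqref{step}, so we
argue directly. We have $d_i=4$ for all $i\ge h$. Write $Q=2^s$, so that $s\le2m$. We may assume
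$s\ge18$ and $j\ge3$. Then $\psi(z):=\chi_2(1+z)$ is an additive character of $2^{s-9}\ZZ_2$
with kernel $2^s\ZZ_2$. Choose $\ell$ with $2\ell+1\in\{s-9,s-8\}$; note that $\ell<m$.

Let $i\ge h+3$, a regular index. For $w\in\Sigma_{i+1,i+1+m}$, let $w^*$ be the word obtained by
changing the $(\ell+1)$-st letter of $w$. Put $y=g_w(0)$ and $y^*=g_{w^*}(0)$. By \eqref{diff},
the $2$-adic coordinate $z$ of $y^*-y$ is $2^{2\ell+1}$ times a unit. With $F_c$ as in
\eqref{Fc}, Lemma~\ref{L3} gives
\[
F_c(y^*)=\zeta_cF_c(y),\qquad \zeta_c:=\psi(-8\nu_{uc}(y)z)\qquad(c=1,3),
\]
because $\zeta_c$ is independent of $u$ by Lemma~\ref{L4}(iii). The same lemma shows that
$\zeta:=\zeta_3/\zeta_1$ has order $2$ or $4$, so $|1+\zeta|\le\sqrt2$. Therefore
\begin{align*}
|S_{i+1}(y)|^2+|S_{i+1}(y^*)|^2
&=\tfrac14\bigl(|F_1(y)+F_3(y)|^2+|F_1(y)+\zeta F_3(y)|^2\bigr)\\
&\le\frac{2+\sqrt2}4\bigl(|F_1(y)|^2+|F_3(y)|^2\bigr).
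\end{align*}
The functions $S_i$, $S_{i+1}$ and $F_c$ are constant on classes modulo $4^m$. Averaging over $w$
and using \eqref{Fnorm}, we get $J(i+1,m)\le\tau J(i,m+1)=\tau J(i,m)$. Hence
$J(h+j,m)\le\tau^{j-3}$, and the bound follows from $Q\le b^m$.\bsq

\section{Short intervals}\label{S5}

We keep the notation of Theorem~\ref{T2} and Section~\ref{S4}, and write
$\beta,\kappa,\Lambda,\omega$ for the values of these functions at $b$. Put
\[
n:=h+N,\qquad R:=R_{0,n},\qquad \Pi:=\prod_{i=h}^{n-1}\frac b{d_i},\qquad
Z:=\frac{b^{N/\Lambda}}{\Pi}.
\]
Then $x_0Z=d_0\cdots d_{n-1}$, so that
\begin{equation}\label{RZ}
R\le d\,x_0Z.
\end{equation}
The residue classes we wish to count have Fourier coefficients
\[
\widehat\mu(a):=\EE_{y\in\Omega_{0,n}}e(ay/R),
\]
where $e(ay/R)$ is evaluated by reducing $y$ modulo $R$.

\begin{lemma}\label{L6}
Suppose $\Lambda<\infty$ and $N\ge3\Lambda$. Then for $1\le H\le Z$,
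\[
\sum_{1\le a\le H}|\widehat\mu(a)|\ll N^{2\omega}(H/Z)^{1/2}.
\]
\end{lemma}

\paragraph{Proof.}
We cut each word into three blocks, whose lengths we choose first. Let $\sigma=2/(1-\beta)$ if
$b$ is a prime power, and $\sigma=\max\{2/(1-\beta),\,1/(\kappa-\beta)\}$ otherwise. Let
$\eta=(1+\beta\sigma)/\kappa$. Then $\eta\ge1$ and $\Lambda=2\sigma+\eta$, and $\eta\le\sigma$
if $b$ is not a prime power. Put
\[
m=\lceil\sigma N/\Lambda\rceil,\qquad j=N-2m.
\]
We have $\eta N/\Lambda-2\le j\le\eta N/\Lambda$. So $j$ and $m$ satisfy the hypotheses of
Theorem~\ref{T3}, and
\begin{equation}\label{par}
q^{-m}=b^{-(1-\beta)m}\le b^{-2N/\Lambda},\qquad
(b/q)^m\tau^j=b^{\beta m-\kappa j}\ll b^{-N/\Lambda}.
\end{equation}

Let $u$ run over $\Sigma_{0,h+j}$, $v$ over $\Sigma_{h+j,n-m}$, and $y$ over $\Omega_{n-m,n}$.
Put $M=R_{n-m,n}$ and $M'=R_{h+j,n-m}$. Each is a product of $m$ terms of the chain, and
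$M\mid M'\mid b^m$. Write
\[
y_v=g_v(0),\qquad g_v(y)=y_v+M'\pi_v(y).
\]
By \eqref{diff}, the map $\pi_v$ permutes the classes modulo $M$. Since
$g_v(y)\equiv y_v\pmod M$, the same identity gives the linearization
\[
g_u(g_vy)\equiv g_u(y_v)+\frac RM\,D_u(y_v)\,\pi_v(y)\pmod R.
\]
From \eqref{avg} we conclude that
\begin{equation}\label{lin}
|\widehat\mu(a)|\le\EE_v\EE_u\bigl|G_v\bigl(aD_u(y_v)\bigr)\bigr|,\qquad
G_v(\xi):=\EE_y\,e\bigl(\xi\pi_v(y)/M\bigr).
\end{equation}
Parseval's identity and \eqref{qi} give
\begin{equation}\label{pars}
\sum_{\xi\bmod M}|G_v(\xi)|^2=\frac{M}{q_{n-m}\cdots q_{n-1}}\le M\Pi_2q^{-m},\qquad
\Pi_2:=\prod_{i=n-m}^{n-1}\frac b{d_i}.
\end{equation}

We now show that the frequencies $aD_u(y_v)$ are well spread, using the sum over $a$ as well as
the average over $u$. Write $a=a_0a_1$, where $a_0$ is composed of primes dividing $M$ and
$\gcd(a_1,M)=1$. Since $H\le b^N$, there are $O(N^\omega)$ values of $a_0$. Fix one, put
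$A=H/a_0\ge1$, and let $a_1$ run over the integers in $[1,A]$ prime to $M$. For $\xi$ modulo $M$
and a character $\chi$ modulo $M$, define
\[
\mathcal N_v(\xi):=\EE_u\,\#\{a_1:a_1D_u(y_v)\equiv\xi\ (\mathrm{mod}\ M)\},\qquad
U(\chi):=\sum_{a_1}\chi(a_1).
\]
The function $\mathcal N_v$ is supported on units, and
$\sum_\xi\mathcal N_v(\xi)\chi(\xi)=U(\chi)S_{h+j}(y_v)$, with $S_{h+j}$ formed from $\chi$. As
$S_{h+j}$ is constant on each class $g_v(\OO)$, orthogonality of characters gives
\[
\EE_v\sum_\xi\mathcal N_v(\xi)^2=\frac1{\phi(M)}\sum_{\chi\bmod M}|U(\chi)|^2J_\chi(h+j,m).
\]
There are $O(N^\omega)$ possible conductors $Q\mid M$. The sum of $|U(\chi)|^2$ over the
characters of conductor $Q$ is at most
\[
\phi(Q)\,\#\{(a_1,a_1'):a_1\equiv a_1'\ (\mathrm{mod}\ Q)\}\le A^2+AQ.
\]
We use $J_\chi\le1$ on the term $A^2$, and Theorem~\ref{T3} on the term $AQ$. Since
$\phi(M)\gg M$, the result is
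\begin{equation}\label{coll}
\EE_v\sum_\xi\mathcal N_v(\xi)^2\ll\frac{N^\omega}{M}\bigl(A^2+A\,\Pi_1b^m\tau^j\bigr).
\end{equation}

By \eqref{lin} we have
$\sum_{a_1}|\widehat\mu(a_0a_1)|\le\EE_v\sum_\xi\mathcal N_v(\xi)|G_v(a_0\xi)|$. The map
$\xi\mapsto a_0\xi$ is at most $a_0$-to-one modulo $M$. So Cauchy--Schwarz, \eqref{pars} and
\eqref{coll} give
\begin{align*}
\Bigl(\sum_{a_1}|\widehat\mu(a_0a_1)|\Bigr)^2
&\ll N^\omega a_0\Pi_2q^{-m}\bigl(A^2+A\,\Pi_1b^m\tau^j\bigr)\\
&\le N^\omega\bigl((H\Pi)^2q^{-m}+H\Pi\,(b/q)^m\tau^j\bigr),
\end{align*}
where we used $\Pi_1\Pi_2\le\Pi$. By \eqref{par} this is
$\ll N^\omega\bigl((H/Z)^2+H/Z\bigr)\ll N^\omega H/Z$. Take square roots and sum over
$a_0$.\bsq

\paragraph{Proof of Theorem~\ref{T2}.}
Let $\mathcal E$ be the absolute value of the difference between the required count and
$\delta_nx$, and put $X=x/x_0\ge1$. We must show that
\[
\mathcal E\ll(N+1)^{2\omega}\delta_nx_0X^{2/3}.
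\]
By Lemma~\ref{L2} we are counting integers in $K:=\delta_nR$ classes modulo $R$. Complete periods
contribute nothing to $\mathcal E$, so $\mathcal E\le K\ll\delta_nx_0Z$ by \eqref{RZ}. This is
enough if $Z<X^{2/3}$. It is also enough if $\Lambda=\infty$ or $N<3\Lambda$, since then
$Z\le b^3$.

In the remaining case we use the Erd\H{o}s--Tur\'an inequality in the following form
[Montgomery 1994, Chapter 1, Theorem 1]. For points $t_1,\ldots,t_K\in\mathbb R/\ZZ$, a closed
arc $\mathcal J$ of length $|\mathcal J|<1$, and an integer $H\ge1$,
\[
\Bigl|\#\{s:t_s\in\mathcal J\}-K|\mathcal J|\Bigr|
\le\frac K{H+1}+2\Bigl(\frac1{H+1}+|\mathcal J|\Bigr)
\sum_{a=1}^H\Bigl|\sum_{s=1}^Ke(at_s)\Bigr|.
\]
We apply it to the points $l/R$, where $l$ runs over the $K$ classes. After complete periods are
removed, our interval consists of $x'\le x$ integers with $x'<R$, and corresponds to an arc of
length $x'/R$. Take $H=\lfloor ZX^{-2/3}\rfloor$. Then $1\le H\le Z$, and
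$R/H\ll x_0X^{2/3}\le x$ by \eqref{RZ}. Lemma~\ref{L6} gives
\[
\mathcal E\ll\delta_n\Bigl(\frac RH+\Bigl(\frac RH+x\Bigr)N^{2\omega}X^{-1/3}\Bigr)
\ll N^{2\omega}\delta_nx_0X^{2/3}.
\]
This proves Theorem~\ref{T2}, and with it Theorem~\ref{T1}.\bsq

\section{Numerical values}\label{S6}

The table compares the exponent in \eqref{LS} with that of Theorem~\ref{T1}. Entries are rounded
to four places.
\[
\begin{array}{rccccccc}
d:&3,\,6,\,12&4&5,\,10&7&8&9&11\\[.5ex]
1-\alpha_d:&0.6309&0.5000&0.8614&0.9208&0.6667&0.8155&0.9603\\
1-\gamma_d:&0.6038&0.4850&0.8444&0.9070&0.6364&0.7857&0.9521\\
\gamma_d/\alpha_d:&1.0734&1.0301&1.1224&1.1736&1.0909&1.1611&1.2049
\end{array}
\]

\paragraph{Remarks.}
(1) The recursion \eqref{gam} often reduces to the prime case. Suppose that $d$ has a prime
component $p$, and that all its other components are at most $p/2$. In a divisor $b$ of $d$, each
component other than $p$ contributes at least $2\log(p/(p-1))$ to $\log(b/\phi(b))$, and at most
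$\log p$ to $\log b$. So $\beta(b)\ge\frac32\beta(p)>\gamma_p$ for every divisor $b\ne1,p$.
Induction on $b$ now gives $\gamma_d=\gamma_p=\lambda(p)\alpha_d$. Thus
$\gamma_d/\alpha_d\to5/4$ along these $d$ as well.

\smallskip
(2) For a prime power $d$, Theorem~\ref{T2} shows that $x^{1-\gamma_d+o(1)}$ numerators $l\le x$
really do keep the denominator $d$ for $(\lambda(d)-o(1))\log_dx$ steps. A better exponent
therefore requires information about later iterates. If the density $\delta_n$ remains a correct
guide, the bound $M_d(x)\ll x^\varepsilon$ would require following about $\alpha_d^{-1}\log_dx$
iterates, which is beyond the present method.

\section*{References}
\begin{description}

\item[{[Algom et al.\ 2023]}]
A. Algom, F. Rodriguez Hertz and Z. Wang, Polynomial Fourier decay and a cocycle version of
Dolgopyat's method for self conformal measures, arXiv:2306.01275.

\item[{[Azevedo et al.\ 2014]}]
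A. Azevedo, M. Carvalho and A. Machiavelo, Dynamics of a quasi-quadratic map,
{\em J. Difference Equ. Appl.}, {\bf 20} (2014), 36--48; arXiv:1210.0042.

\item[{[Baker et al.\ 2024]}]
S. Baker, O. Khalil and T. Sahlsten, Fourier decay from $L^2$-flattening, arXiv:2407.16699.

\item[{[Banaji and Yu 2026]}]
A. Banaji and H. Yu, Fourier transform of nonlinear images of self-similar measures:
quantitative aspects, {\em Peking Math. J.} (2026).

\item[{[Dolgopyat 1998]}]
D. Dolgopyat, On decay of correlations in Anosov flows,
{\em Ann. of Math.}, {\bf 147} (1998), 357--390.

\item[{[Dyatlov and Jin 2017]}]
S. Dyatlov and L. Jin, Resonances for open quantum maps and a fractal uncertainty principle,
{\em Comm. Math. Phys.}, {\bf 354} (2017), 269--316.

\item[{[Kaufman 1980]}]
R. Kaufman, Continued fractions and Fourier transforms,
{\em Mathematika}, {\bf 27} (1980), 262--267.

\item[{[Lagarias and Sloane 2004]}]
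J. C. Lagarias and N. J. A. Sloane, Approximate squaring,
{\em Experimental Math.}, {\bf 13} (2004), 113--128.

\item[{[Montgomery 1994]}]
H. L. Montgomery, {\em Ten Lectures on the Interface between Analytic Number Theory and Harmonic
Analysis}, CBMS Regional Conf. Ser. in Math., {\bf 84}, Amer. Math. Soc., Providence, RI, 1994.

\item[{[Sahlsten and Stevens 2020]}]
T. Sahlsten and C. Stevens, Fourier transform and expanding maps on Cantor sets,
arXiv:2009.01703.

\item[{[Yu 2026]}]
H. Yu, Ternary expansions of $2^n$, arXiv:2611.35742.

\end{description}

\end{document}
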